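# Dissipative Ising chains: Steady-state peaks and their disappearance in long chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwager, Cirac and Giedke found that the steady state of a short, weakly damped spin chain changes abruptly at level crossings of the Hamiltonian, and they gave a sufficient condition for these peaks. We show that for flip-invariant Hamiltonians the condition is also necessary, and that the magnetization detects every peak.

For the transverse-field Ising chain with local decay at rate $\gamma$, we then prove a bound valid for every length $N$. The steady state is maximally mixed up to a relative entropy $C(\gamma+\lambda+1/N)^{\kappa}$ per spin, for any $\kappa<1/3$, where $\lambda$ is the strength of an arbitrary Hamiltonian perturbation. Every initial state relaxes to this regime at a rate of order $\gamma$. The bound holds in the ordered phase, in the paramagnetic phase and at the critical point.

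## I. Introduction

Spin chains with engineered decay are among the simplest open many-body systems. Even weak dissipation determines their steady state, because it selects one of the many states left invariant by the Hamiltonian.

Schwager, Cirac and Giedke [1] proposed a cold-atom realization of such chains and observed that this selection can be discontinuous. They derived a sufficient condition for a peak at a level crossing. They also argued qualitatively that the peaks of the Ising model disappear in long chains. Their perturbation theory requires $\gamma$ to be small compared with the level spacing, so it gives no control as $N$ grows.

Later work describes weakly damped long chains by Gibbs or generalized Gibbs states [2–4]. These treatments assume such an ensemble, or eigenstate thermalization. The Ising solution of Ref. [4] concerns decay along the field, which respects the spin-flip symmetry. The decay of Ref. [1] breaks this symmetry and drives the order parameter directly. For models of this kind, mean-field theory predicts bistability [5], while studies of related chains find a crossover [6]. Exact steady states are known for infinite-range coupling [7] and for boundary dissipation [8]. To our knowledge, no bound uniform in $N$ has been proved for the weakly damped nearest-neighbor chain of Ref. [1].

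This work has two parts. In the first, we turn the condition of Ref. [1] into an exact criterion. In the second, which contains the main result, we prove a size-independent bound for the Ising chain without any thermalization assumption. Detailed derivations are given in the Appendices.

## II. Entropy balance of a dissipative spin chain

### A. Setup

We consider the master equation

$$\dot\rho=-i[H,\rho]+\gamma\mathcal L_1\rho,\qquad \mathcal L_1\rho=\sum_\mu\big(2L_\mu\rho L_\mu^\dagger-\{L_\mu^\dagger L_\mu,\rho\}\big).\tag{1}$$

The Pauli matrices are $X_k,Y_k,Z_k$, with $\sigma_k^\pm=(X_k\pm iY_k)/2$, $J^x=\sum_kX_k$ and $J^z=\sum_kZ_k$. Local decay has $L_k=\sigma_k^-$. Collective decay has the single jump operator $\sum_k\sigma_k^-$. In both cases

$$Q=\sum_\mu[L_\mu^\dagger,L_\mu]$$

equals $J^z$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The relative entropy to the maximally mixed state is $D(\rho)=N\ln2-S(\rho)$.

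### B. Entropy cost of a jump

For $\rho=\sum_ip_i|i\rangle\langle i|$ we define

$$\mathcal E_L(\rho)=\sum_{i,j}|\langle j|L|i\rangle|^2\Big(p_i\ln\frac{p_i}{p_j}-p_i+p_j\Big).\tag{2}$$

As shown in Appendix A,

$$\dot S=2\gamma\Big(\sum_\mu\mathcal E_{L_\mu}+\langle Q\rangle\Big),\qquad \|[L,\sqrt\rho]\|_2^2\le\mathcal E_L.\tag{3}$$

Dropping the non-negative terms $\mathcal E_{L_\mu}$ gives a known bound on $\dot S$ [9]. We keep them, since in a steady state

$$\sum_\mu\mathcal E_{L_\mu}=-\langle Q\rangle\tag{4}$$

for every $H$ and $\gamma$. For local decay we abbreviate $\mathcal E_k=\mathcal E_{\sigma_k^-}$. Every state then satisfies

$$D(\rho)\le2\sum_k\mathcal E_k.\tag{5}$$

## III. Exact condition for peaks in the steady state

### A. General criterion

Let $\mathcal PO=\sum_EP_EOP_E$, where the $P_E$ are the spectral projectors of $H$.

**Theorem 1.** *Suppose that only multiples of the identity commute with $H$ and all $L_\mu,L_\mu^\dagger$. Let $\rho_0$ be any limit point of steady states as $\gamma\to0$. Then $\langle Q\rangle_0\le0$, and the following are equivalent:*

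1. $\mathcal PQ=0$;
2. $\langle Q\rangle_0=0$;
3. $\rho_0$ *is maximally mixed.*

*Proof.* Equation (1) gives $[H,\rho_0]=0$ and $\mathcal P\mathcal L_1\rho_0=0$. Equations (3) and (4) give, by continuity,

$$\sum_\mu\|[L_\mu,\sqrt{\rho_0}]\|_2^2\le-\langle Q\rangle_0 .$$

Statement 1 implies 2 because $\langle Q\rangle_0=\langle\mathcal PQ\rangle_0$. If 2 holds, $\sqrt{\rho_0}$ commutes with $H$, $L_\mu$ and $L_\mu^\dagger$, which gives 3. Finally, 3 implies 1 because $\mathcal L_1\mathbb 1=-2Q$. ∎

### B. Flip-invariant Hamiltonians

For local decay the hypothesis always holds, also with unequal rates $L_k=\sqrt{w_k}\,\sigma_k^-$, $w_k>0$, for which $Q=\sum_kw_kZ_k$. For collective decay the theorem applies in each irreducible sector.

Let $H(B)$ commute with $\prod_kX_k$ and be non-degenerate for $B\ne B_0$ near $B_0$. As noted in Ref. [1], the diagonal elements of $Q$ then vanish for $B\neq B_0$.

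Hence the weak-dissipation steady state is discontinuous at $B_0$ if and only if $Q$ has a nonzero matrix element between two states of equal energy. No uniqueness assumption is needed. Moreover, every discontinuity appears as a strictly negative peak of $\langle Q\rangle$.

## IV. Steady-state behavior of long Ising chains

### A. A bound for all system sizes

We now take local decay and

$$H=\sum_{k=1}^{N-1}Z_kZ_{k+1}+B\sum_{k=1}^NX_k+\sum_IV_I,\qquad \lambda=\frac1N\sum_I|I|\,\|V_I\|.\tag{6}$$

Each $V_I$ is a Hermitian operator on a set $I$ of sites. No range or symmetry is assumed. Closing the chain to a ring adds $2/N$ to $\lambda$. The XXZ coupling $\alpha_1(X_kX_{k+1}+Y_kY_{k+1})$ of Ref. [1] adds at most $4|\alpha_1|$. We set

$$\varepsilon=\gamma+\lambda+1/N.$$

**Theorem 2.** *Fix $0<b<1$ and $0<\kappa<1/3$. There is a constant $C=C(b,\kappa)$ such that the following holds for all $N$, all $\gamma>0$, all $V_I$ and all $b\le|B|\le1/b$.*

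*(a) Every steady state satisfies*

$$\frac{D(\rho)}{2N}\le-\frac{\langle J^z\rangle}N\le C\varepsilon^\kappa.\tag{7}$$

*(b) For every initial state and all $t\ge0$,*

$$\frac{D(\rho_t)}N\le2e^{-\gamma t/2}+C\varepsilon^\kappa.\tag{8}$$

Subadditivity of the entropy and Pinsker's inequality give $|\langle J^x\rangle|/N\le\sqrt{2D/N}$. For the open or periodic Ising chain, the weak-dissipation peaks per spin are therefore $O(N^{-\kappa})$ in $J^z$ and $O(N^{-\kappa/2})$ in $J^x$. This holds uniformly over all crossings in the given field range, however degenerate they are.

The limits $\gamma\to0$ and $N\to\infty$ can be taken in either order, and both give infinite temperature. Equation (8) also excludes a magnetized state that survives for times much longer than $1/\gamma$, up to the error term.

The restriction to nonzero field is necessary: for $B=0$ and $V_I=0$ the fully polarized state is steady. We take $B>0$ below, since conjugation with $\prod_kZ_k$ reverses the field. The ferromagnetic sign of the coupling follows by complex conjugation.

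### B. Qualitative description

In an ordered background, a jump emits domain walls. They separate ballistically and reverse the magnetization between them, as in the semiclassical picture of Sachdev and Young [10]. The states with and without the jump thus become perfectly distinguishable, which means an infinite entropy cost.

Equation (4), however, bounds the average cost by the magnetization per spin. This rules out order. The power law follows because the cost is controlled by the very quantity we want to bound.

The use of entropy production to constrain limiting states is borrowed from the theory of hydrodynamic limits [11]. The new steps are Proposition 3 and Lemma 4 below.

### C. Reduction to the infinite chain

Let $\mathfrak A$ be the quasi-local algebra of the chain on $\mathbb Z$, with translations $\tau_x$. Let $\alpha_t$ be the Heisenberg dynamics of the unperturbed Ising Hamiltonian, with generator $\delta$, and write $O(t)=\alpha_t(O)$. We define

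$$\partial_kO=\max_{\sigma\in\{X_k,Y_k,Z_k\}}\|[\sigma,O]\|,\qquad |||O|||=\sum_k\partial_kO,\qquad \|O\|_\nu=\nu(O^\dagger O)^{1/2}.$$

In Appendix C we associate with the finite chain a translation-invariant state $\nu$ on $\mathfrak A$ and a mean entropy cost $e$ such that

$$|\nu(\delta O)|\le C_0\,\varepsilon\,|||O|||,\tag{9}$$

$$\|G\sigma_0^-\|_\nu^2\le c_\theta\|G\|_\nu^2+\theta e\|G\|^2\quad\text{for all }\theta>0,\tag{10}$$

$$|\nu([\Gamma,O])|\le2w\sqrt e\,\big(\|O\|_\nu+\|O^\dagger\|_\nu\big).\tag{11}$$

Here $G,O\in\mathfrak A$, with $|||O|||<\infty$ in Eq. (9), and $\Gamma$ is any product of Pauli matrices on $w$ sites. The constant $C_0$ is absolute, and $c_\theta$ depends only on $\theta$.

**Proposition 3.** *Every translation-invariant state obeying Eqs. (9)–(11) with $b\le B\le1/b$ satisfies*

$$|\nu(Z_0)|\le e/2+C(b,\kappa)\,\varepsilon^\kappa.$$

The proof, given in Appendix E, uses the space-time averages

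$$M_{n,t}=\frac1{nt}\sum_{x=0}^{n-1}\int_0^tZ_x(s)\,ds$$

and the following lemma, proved in Appendix D.

**Lemma 4.** *Let $B>0$, and let $\omega$ be a state invariant under $\tau$ and $\alpha$. Suppose that for every $\theta>0$ there is a $c'_\theta$ with*

$$\|G\sigma_0^-\|_\omega^2\le c'_\theta\|G\|_\omega^2+\theta\|G\|^2\quad\text{for all }G\in\mathfrak A.\tag{12}$$

*Then $\omega(M_{n,n}^2)\to0$ as $n\to\infty$.*

## V. Conclusions

For flip-invariant chains, the peaks of Ref. [1] occur exactly when $Q$ has a conserved part, and $\langle Q\rangle$ always reveals them. For the Ising chain with local decay, their height per spin vanishes at least as a power of $N$. The long chain heats to infinite temperature although the bath drives each spin towards a pure state.

The constant in Theorem 2 comes from a compactness argument and is not explicit, and we do not claim that the exponent is optimal. The theorem is informative for the XXZ chain only near the Ising limit. It does not cover collective decay, for which the disappearance of the peaks was also suggested in Ref. [1].

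## Appendix A: Derivation of the entropy inequalities

### 1. Entropy balance

Write $L_{ji}=\langle j|L|i\rangle$. For $\rho$ of full rank, the jump operator $L$ contributes

$$2\gamma\sum_{i,j}|L_{ji}|^2p_i\ln(p_i/p_j)$$

to $\dot S=-\mathrm{tr}(\dot\rho\ln\rho)$, and the Hamiltonian contributes nothing. Since $\sum_{i,j}|L_{ji}|^2(p_i-p_j)=\langle[L^\dagger,L]\rangle$, the first part of Eq. (3) follows. The second part follows from

$$p\ln(p/q)-p+q\ge(\sqrt p-\sqrt q)^2.$$

If a steady state has a kernel, the equations $\langle j|\dot\rho|j\rangle=0$ for $p_j=0$ show that each $L_\mu$ maps the support into itself. The same calculation, with $\ln\rho$ taken on the support, then gives Eq. (4).

### 2. Local decay

Let $\mathbb E_k$ be the normalized partial trace at site $k$. Expand $\sqrt\rho$ in the Pauli basis of that site, and let $n_x,n_y,n_z$ be the squared Hilbert–Schmidt norms of the non-identity components. Then $\|[\sigma_k^-,\sqrt\rho]\|_2^2=n_x+n_y+2n_z$. Hence

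$$\|\sqrt\rho-\mathbb E_k\sqrt\rho\|_2^2\le\mathcal E_k,\qquad \|[\sigma,\sqrt\rho]\|_2^2\le4\mathcal E_k\quad(\sigma=X_k,Y_k,Z_k).\tag{A1}$$

We use the logarithmic Sobolev inequality for qubits, which is the infinitesimal form of the hypercontractive inequality of Ref. [12]. With the normalized trace $\overline{\mathrm{tr}}$, it states that for $f\ge0$ and $\overline{\mathrm{tr}}f^2=1$,

$$\overline{\mathrm{tr}}(f^2\ln f^2)\le2\sum_k\overline{\mathrm{tr}}(f-\mathbb E_kf)^2.$$

Taking $f=2^{N/2}\sqrt\rho$ gives Eq. (5).

Next, $[\rho,\Gamma]=\sqrt\rho\,[\sqrt\rho,\Gamma]+[\sqrt\rho,\Gamma]\sqrt\rho$. The Cauchy–Schwarz inequality, the Leibniz rule and Eq. (A1) give, for a Pauli product $\Gamma$ supported on $I$,

$$|\langle[\Gamma,O]\rangle|\le2\sum_{k\in I}\sqrt{\mathcal E_k}\,\big(\langle O^\dagger O\rangle^{1/2}+\langle OO^\dagger\rangle^{1/2}\big).\tag{A2}$$

### 3. The state after a jump

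Let $L=\sigma_k^-$ and $\mathcal E_k<\infty$, so that $L$ preserves the support of $\rho$. Choose a smooth function $0\le\chi\le1$ that equals 1 for $u\le1+2/\theta$ and vanishes for large $u$. Then

$$h(u)=e^{u/2}\chi(u)=\int\hat h(s)e^{isu}ds$$

is a Schwartz function. On the support of $\rho$ define $L'=\int\hat h(s)\rho^{-is}L\rho^{is}ds$, so that $\|L'\|\le\|\hat h\|_{L^1}$.

The operator $L\sqrt\rho-\sqrt\rho L'$ has entries $L_{ji}\sqrt{p_i}\,[1-\chi(u)]$, where $u=\ln(p_i/p_j)$. They vanish unless $u>1+2/\theta$, and there the bracket in Eq. (2) is at least $2p_i/\theta$. Thus

$$\|L\sqrt\rho-\sqrt\rho L'\|_2^2\le\theta\mathcal E_k/2.$$

With $c_\theta=2\|\hat h\|_{L^1}^2$ we obtain, for every $G$,

$$\langle\sigma_k^+G^\dagger G\sigma_k^-\rangle\le c_\theta\langle G^\dagger G\rangle+\theta\mathcal E_k\|G\|^2.\tag{A3}$$

## Appendix B: Locality and domain walls

From here on, constants $C$ depend only on $b$ and $\kappa$ unless indicated.

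### 1. Locality

Since $\mathbb E_k$ averages over conjugations by $\mathbb 1,X_k,Y_k,Z_k$, we have $\|O-\mathbb E_kO\|\le\partial_kO$. Telescoping gives

$$\|[V_I,O]\|\le2\|V_I\|\sum_{k\in I}\partial_kO,\qquad \|O-\overline{\mathrm{tr}}\,O\|\le|||O|||.\tag{B1}$$

For Pauli matrices, the Lieb–Robinson bound [13] reads $\|[\sigma_x(t),\sigma'_y]\|\le Ce^{C|t|-|x-y|}$. Consequently,

$$\sum_y\|[\sigma_x(t),\sigma'_y]\|\le C(1+|t|).\tag{B2}$$

### 2. Free fermions

The flip-even subalgebra $\mathfrak A_+$ is generated by bilinears in Majorana operators $c_m$ [14], with

$$X_k=ic_{2k-1}c_{2k},\qquad Z_kZ_{k+1}=ic_{2k}c_{2k+1}.$$

Up to a phase, $c_mc_l$ is a Pauli product on at most $|m|+|l|+1$ sites. For real $f\in\ell^2$ put $c(f)=\sum_mf_mc_m$. Then $\|c(f)\|=\|f\|$ and $\{c(f),c(f')\}=2\langle f,f'\rangle$.

On bilinears, conjugation by $Z_x$ acts as $f\mapsto R_xf$, where $R_x=1$ for $m<2x$ and $R_x=-1$ for $m\ge2x$. The dynamics $\alpha_{-t}$ acts as $f\mapsto U_tf$, with $U_t$ real and orthogonal. Therefore

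$$Z_x(t)\,c(f)c(f')\,Z_x(t)=c(U_{-t}R_xU_tf)\,c(U_{-t}R_xU_tf').\tag{B3}$$

In momentum space, $U_t$ is a $2\times2$ matrix with an off-diagonal generator and eigenvalues $e^{\pm it\varpi(q)}$, where $\varpi(q)=2|B-e^{iq}|$.

Let $v$ multiply each band by its group velocity $\mp\varpi'(q)$. Complex conjugation exchanges the bands and reverses $q$, so it commutes with $v$. The operator $v$ has no eigenvalues, because $\varpi'$ is analytic and non-constant on $(0,2\pi)$. This includes the case $B=1$.

Suppose that $f$ is smooth in momentum space, is supported away from $q=0$, and has velocities in a compact interval. By non-stationary phase [15], the part of $U_tf$ with $x/t$ outside a fixed neighborhood of that interval has norm $O(t^{-p})$ for every $p$. Together with Eq. (B3), this has two consequences.

**(W1)** If real $f,f'$ have velocities below and above $u$, respectively, then $\|\{Z_x(t),c(f)c(f')\}\|\to0$ as $t\to\infty$ with $x-ut$ bounded.

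Indeed, $R_xU_tf-U_tf\to0$ and $R_xU_tf'+U_tf'\to0$. This holds for smooth packets with velocities bounded away from $u$, and in general by density.

**(W2)** There are $0<v_0\le1$ and a Hermitian unitary $K=\sum_\Gamma k_\Gamma\Gamma$, with $\sum_\Gamma|k_\Gamma|\,w(\Gamma)\le C$, such that

$$\|\{Z_x(t),K\}\|\le C_pt^{-p}\qquad\text{for }|x|\le v_0t,\ t\ge1.\tag{B4}$$

Here $w(\Gamma)$ is the number of sites of $\Gamma$, and the constants are uniform for $b\le B\le1/b$.

To construct $K$, take a smooth even bump supported in $\pi/4<|q|<3\pi/4$, multiplied by the first basis vector of $\mathbb C^2$. Let $f_\pm$ be its normalized projections onto $v\gtrless0$. They are real and orthogonal, and they decay faster than any power, uniformly in $B$. Choose $v_0$ with $|\varpi'|\ge2v_0$ on the support, and set $K=ic(f_-)c(f_+)$.

## Appendix C: Derivation of Theorem 2 from Proposition 3

Place independent copies of $\rho$ on consecutive blocks of $N$ sites, and average over the $N$ positions of the block boundaries. The resulting state $\nu_\rho$ is translation invariant, with $\nu_\rho(Z_0)=\langle J^z\rangle/N$. Set $e=N^{-1}\sum_k\mathcal E_k$.

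Tensoring with further copies does not change $\mathcal E_k$. Averaging Eqs. (A3) and (A2) therefore gives Eqs. (10) and (11), the latter by the Cauchy–Schwarz inequality.

The copies evolve under $\delta$ plus a remainder. The remainder consists of the dissipators, the terms $V_I$, and the removal of the bonds between blocks. The adjoint dissipator at site $k$ is $\gamma([\sigma_k^+,O]\sigma_k^-+\sigma_k^+[O,\sigma_k^-])$. Using Eq. (B1) and averaging over the block positions, we find for local $O$

$$\Big|\frac d{dt}\nu_{\rho_t}(O)-\nu_{\rho_t}(\delta O)\Big|\le C_1\varepsilon\,|||O|||,\tag{C1}$$

with an absolute constant $C_1$.

It suffices to verify Eq. (9) for local $O$. Any $O$ with $|||O|||<\infty$ is approximated, in norm and in $|||\cdot|||$, by its normalized partial traces onto large intervals, and $\|\delta O\|\le C|||O|||$.

**Part (a).** In a steady state, Eq. (C1) gives Eq. (9), and Eq. (4) gives $e=-\nu_\rho(Z_0)$. Proposition 3 then reads $e\le e/2+C\varepsilon^\kappa$. Together with Eq. (5), this proves Eq. (7).

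**Part (b).** For $\gamma t\le1$ the claim follows from $D/N\le\ln2$, so let $\gamma t>1$. By continuity we may assume that the initial state has full rank. Then $\rho_s$ has full rank at all finite times.

Let $e_s$, $z_s$ and $d_s$ be the values of $e$, $\langle J^z\rangle/N$ and $D/N$ at time $s$. Define $\nu$, $e$ and $z$ by averaging $\nu_{\rho_s}$, $e_s$ and $z_s$ over $[0,t]$ with weight proportional to $e^{\gamma s/2}$. Equations (10) and (11) survive this average.

Integration by parts bounds the average of the time derivative in Eq. (C1) by $3\gamma\|O-\overline{\mathrm{tr}}\,O\|$. By Eq. (B1), Eq. (9) therefore holds with $C_0=C_1+3$.

Equations (3) and (5) give

$$\frac d{ds}\big(e^{\gamma s/2}d_s\big)\le\gamma e^{\gamma s/2}(-e_s-2z_s).$$

Proposition 3 gives $-e-2z\le2C\varepsilon^\kappa$. Integrating, we obtain $d_t\le e^{-\gamma t/2}\ln2+4C\varepsilon^\kappa$. ∎

## Appendix D: Absence of order in invariant states

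We prove Lemma 4 in the GNS representation of $\omega$, with cyclic vector $\psi$ and von Neumann algebra $\mathfrak M$ [16]. Space and time translations are implemented by unitaries that fix $\psi$.

By the mean ergodic theorem, $M_{n,n}\psi$ and $M_{n^2,n}\psi$ converge to the same invariant vector. By Eq. (B2), $M_{n^2,n}$ commutes asymptotically with every local operator. It therefore converges strongly to a self-adjoint central element $\mathsf M\in\mathfrak M$. A central element is determined by its action on $\psi$, so $\mathsf M$ is invariant under space and time translations.

Since $\omega(M_{n,n}^2)\to\|\mathsf M\psi\|^2$, we must show that $\mathsf M=0$.

Let $\Pi$ be the support projector of $\mathsf M$, which is central and invariant. Let $P\in\mathfrak M$ be the projector onto the closure of $\mathfrak M'\psi$.

### 1. The jump preserves the range of $P$

Kaplansky's density theorem extends Eq. (12) to $G\in\mathfrak M$. For $G=1-P$ it gives $\|(1-P)\sigma_0^-\psi\|^2\le\theta$ for every $\theta>0$. Acting with $\mathfrak M'$, we obtain

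$$\sigma_0^-P=P\sigma_0^-P.\tag{D1}$$

### 2. Separating domain walls leave the range of $P$

Let $F=c(f)c(f')$ with $f,f'$ as in (W1), and put $W_t=\tau_{\lfloor ut\rfloor}\alpha_t(M_{n,n})$. For $R\in\mathfrak M'$, invariance gives

$$\|(W_t-\mathsf M)R\psi\|\le\|R\|\,\|(M_{n,n}-\mathsf M)\psi\|,$$

uniformly in $t$. By (W1), $\|\{W_t,F\}\|\to0$ as $t\to\infty$ at fixed $n$.

Take matrix elements of $\{W_t,F\}$ between vectors in $\mathfrak M'\psi$. Letting first $t$ and then $n$ tend to infinity yields

$$\mathsf M\,PFP=0.\tag{D2}$$

### 3. The remaining part of $X_0$ is central

Write $X_0=ic(f)c(f')$, where $f,f'$ are the basis vectors with indices $-1$ and $0$. Since $v$ has no eigenvalues, we can divide its spectrum into finitely many intervals whose spectral projectors $\chi_j$ satisfy $\|\chi_jf\|\le1/n$. Define

$$X^{(n)}=i\sum_jc(\chi_jf)\,c(\chi_jf').$$

The Cauchy–Schwarz inequality gives $\|X^{(n)}\|\le1$.

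The difference $X_0-X^{(n)}$ consists of terms with two different velocity intervals. The two factors in each term anticommute, so Eq. (D2) applies in either order. Hence $\Pi PX_0P=\Pi PX^{(n)}P$.

The anticommutation relations give

$$\|[X^{(n)},c(h)]\|\le4\sum_j\|\chi_jf\|\,\|\chi_jf'\|\,\|\chi_jh\|\le4\|h\|/n.$$

A weak limit point $X'\in\mathfrak M$ of the $X^{(n)}$ therefore commutes with $\mathfrak A_+$.

The operators $Z_0M_{n^2,n}$ lie in $\mathfrak A_+$ and converge strongly to $Z_0\mathsf M$. Thus $\mathsf M[X',Z_0]=0$. Since $\mathfrak A_+$ and $Z_0$ generate $\mathfrak A$, the operator $\Pi X'$ is central, and

$$\Pi PX_0P=\Pi X'P.\tag{D3}$$

### 4. Conclusion

Put $T=\Pi\sigma_0^-P$. Equation (D1) gives $T=PTP$ and $T^2=0$. By Eq. (D3), $T+T^\dagger=\Pi X'P$, which commutes with $T$. Hence $T$ is both normal and nilpotent, so $T=0$.

It follows that $\sigma_x^-\Pi\psi=0$ for $x=0$, and by translation invariance for all $x$. If $\Pi\ne0$, the vector $\Pi\psi$ is nonzero and defines the state with all spins down. This state would then be invariant under $\alpha$.

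However,

$$\delta Y_0=-2BZ_0+2X_0(Z_{-1}+Z_1)$$

has expectation $2B\ne0$ in that state. Hence $\Pi=0$. ∎

## Appendix E: Derivation of the magnetization bound

We prove Proposition 3. We may assume $\varepsilon\le1$. Set

$$\Lambda=\lceil\varepsilon^{-1/3}\rceil,\qquad \ell=\lceil\Lambda^{1-3\kappa}\rceil,\qquad \Delta=\ell/\Lambda.$$

Then $\Delta$ is bounded above and below by constant multiples of $\varepsilon^\kappa$. Also $1/\Lambda\le\Delta$, and $\ell^{-p}\le\Delta$ for a large fixed $p$. We use the notation

$$A=M_{\Lambda,\ell},\quad A_x=\tau_xM_{\ell,\ell},\quad z=\nu(Z_0),\quad g=\nu(A^2),\quad r=\frac1\Lambda\sum_{x=0}^{\Lambda-1}\|A_xA\|_\nu^2.$$

### 1. Two basic estimates

Let $O$ be a product of a bounded number of factors, each an average of single-site Pauli matrices at times $O(\Lambda)$. By Eq. (B2) and the Leibniz rule, $|||O(s)|||\le C\Lambda$ for $|s|=O(\Lambda)$. Integrating Eq. (9) gives

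$$|\nu(O(t))-\nu(O)|\le C\varepsilon\Lambda^2\le C\Delta\qquad\text{for }|t|=O(\Lambda).\tag{E1}$$

Next, let $K$ be the unitary in (W2), or a translate of it. Equation (11) gives

$$|\nu([K,O])|\le C\sqrt e\,(\|O\|_\nu+\|O^\dagger\|_\nu).$$

Suppose that $\|KWK+W\|\le\zeta$, and choose $O=KW$. Then $[K,O]=W-KWK$, $\|O\|_\nu=\|W\|_\nu$ and $\|O^\dagger\|_\nu\le\|W^\dagger\|_\nu+\zeta$. Therefore

$$|\nu(W)|\le C\sqrt e\,\big(\|W\|_\nu+\|W^\dagger\|_\nu+\zeta\big)+\zeta.\tag{E2}$$

### 2. Reversing the whole window

Take $W=A(t)$ with $t=\Lambda/v_0$. Equation (B4) gives $\zeta\le C\Delta$. Combining Eqs. (E1) and (E2), we find

$$|z|\le C\sqrt{e(g+\Delta)}+C\Delta.\tag{E3}$$

### 3. Reversing one small block

Take $W=(A_xA)(t)$ with $t=\ell/v_0$, and use the unitary $\tau_xK$.

By Eq. (B4), this unitary anticommutes with $A_x(t)$ up to $C\ell^{-p}$. By Eqs. (B1) and (B2), it commutes with $A(t)$ up to $C\ell/\Lambda$. Thus again $\zeta\le C\Delta$.

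Equation (B2) also gives $\|[A_x,A]\|\le C\Delta$. Equations (E1) and (E2) therefore yield

$$|\nu(A_xA)|\le C\sqrt{e\,(\|A_xA\|_\nu^2+\Delta)}+C\Delta.$$

The average of $A_x$ over $0\le x<\Lambda$ differs from $A$ by $O(\Delta)$ in norm. Averaging and using the concavity of the square root, we obtain

$$g\le C\sqrt{e(r+\Delta)}+C\Delta.\tag{E4}$$

### 4. A violation would produce an ordered state

Suppose the proposition is false. Then there is a sequence of states $\nu_i$, with parameters $B_i,\varepsilon_i,e_i$, such that

$$|z_i|>e_i/2+i\,\varepsilon_i^\kappa.$$

Since $|z_i|\le1$, we have $\varepsilon_i\to0$ and $\ell_i\to\infty$. We may assume $B_i\to B\ge b$. We drop the index where no confusion can arise.

Along the sequence, $e<2|z|$ and $\Delta/|z|\to0$. Equation (E3) then gives $|z|\le Cg$ for large $i$. Inserting this into Eq. (E4), we find

$$e\le Cg,\qquad \Delta/g\to0,\qquad r\ge cg\tag{E5}$$

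for some $c>0$. Now define the states

$$\omega_i(O)=\frac1{g\Lambda\ell}\sum_{x=0}^{\Lambda-1}\int_0^\ell\nu\big(A\,\tau_x\alpha_s(O)\,A\big)\,ds.$$

After passing to a subsequence, they converge weakly to a state $\omega$. We check three properties of $\omega$.

*Invariance.* A unit translation changes $\omega_i(O)$ by at most $2\|O\|/\Lambda$. A time shift $t$ changes it by at most $2|t|\,\|O\|/\ell$. Since $\alpha_t(O)$ is norm continuous in $B$, the limit $\omega$ is invariant under $\tau$ and under the dynamics at field $B$.

*Order.* Fix $n$. Up to $O(n/\ell)$ in norm, $A_x$ is the average of $\tau_{x+y}\alpha_s(M_{n,n})$ over $0\le y<\ell$ and $0\le s\le\ell$. Convexity of $O\mapsto\|OA\|_\nu^2$ gives

$$r/g\le\omega_i(M_{n,n}^2)+O(n/\ell+\Delta).$$

By Eq. (E5), $\omega(M_{n,n}^2)\ge c$ for every $n$.

*Condition (12).* Fix a local $G$ and $\theta>0$, and write $G_x=\tau_xG$. For $0\le s\le\ell$, Eq. (B2) gives $\|[\sigma_x^-(s),A]\|\le C\Delta$. With error constants that depend on $G$ and $\theta$,

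$$\begin{aligned}
\|G_x(s)\sigma_x^-(s)A\|_\nu^2
&=\|G_x(s)A\,\sigma_x^-(s)\|_\nu^2+O(\Delta)\\
&=\|G_xA(-s)\,\sigma_x^-\|_\nu^2+O(\Delta)\\
&\le c_\theta\|G_xA(-s)\|_\nu^2+\theta e\|G\|^2+O(\Delta)\\
&=c_\theta\|G_x(s)A\|_\nu^2+\theta e\|G\|^2+O(\Delta).
\end{aligned}$$

The second and fourth lines use Eq. (E1). The third uses Eq. (10) and $\|A\|\le1$.

We average over $x$ and $s$, divide by $g$, and use Eq. (E5). In the limit,

$$\|G\sigma_0^-\|_\omega^2\le c_\theta\|G\|_\omega^2+C\theta\|G\|^2,$$

where $C$ is independent of $G$ and $\theta$. This extends to all $G\in\mathfrak A$ by continuity, and it is Eq. (12) after rescaling $\theta$.

Lemma 4 now gives $\omega(M_{n,n}^2)\to0$, which contradicts $\omega(M_{n,n}^2)\ge c$. This proves Proposition 3. ∎
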